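\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\SB}{\mathcal{S}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PB}{\mathbf{P}}
\newcommand{\QB}{\mathbf{Q}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\FT}{\mathrm{FT}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
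\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\tab}{tab}

\title{A short proof that full twists are categorically diagonalizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elias and Hogancamp categorified the Young idempotents by diagonalizing the
full twist on Soergel bimodules of type $A$. We give a short proof of their
theorem. The idempotents come from projective resolutions. The eigenmaps are
written down, one row of a partition at a time, in anti-spherical quotients,
and are then lifted. The proof quotes no general diagonalization theorem and
no result on link homology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the categorification of the Young idempotents,
due to Elias and Hogancamp \cite{EH18}. We prove their theorem again,
starting from standard facts about Soergel bimodules and about the cells of
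the symmetric group. We first recall the statement, and then explain where the
argument becomes shorter.

\subsection{Young idempotents}

Over $\mathbb{Q}(v)$, the Hecke algebra $\HB_n$ of $S_n$ has one primitive
central idempotent $p_\la$ for each partition $\la\vdash n$. By the branching
rule, if $\mu\vdash n-1$ then $p_\mu p_\la=0$ unless $\mu\subset\la$. Regard a
standard tableau as a chain $T=(\la^1\subset\dots\subset\la^n)$ with
$\la^k\vdash k$. The products $p_T=p_{\la^1}\cdots p_{\la^n}$ are the
\emph{Young idempotents}. They are nonzero and primitive, and they project to
the joint eigenspaces of the full twists on the first $k$ strands, $k\le n$.

Partitions are always ordered by dominance, and sequences of partitions are
compared term by term.

\subsection{Categorification and eigenmaps}

The category $\SB_n$ of Soergel bimodules categorifies $\HB_n$. It has an
indecomposable object $B_w$ for each $w\in S_n$. Let $\tab(w)$ be the
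Robinson--Schensted insertion tableau of $w$, and $\sh(w)$ its shape. We say
that $B_w$ lies in \emph{cell} $\sh(w)$. The full twist braid gives an
invertible complex $\FT_n$ in the homotopy category $\KC^b(\SB_n)$. Its
eigenvalues will be the shifts
\[
\Sigma_\la=q^{\mathbf r(\la)}t^{\mathbf c(\la)},\qquad
\mathbf r(\la)=\sum_i(i-1)\la_i,\qquad \mathbf c(\la)=\sum_i\binom{\la_i}{2},
\]
where $q=(-2)$ and $t=(2)[-2]$. Here $(1)$ is the grading shift and $[1]$ the
homological shift. We write tensor products by juxtaposition, and $fX$ means
$f\otimes\mathrm{id}_X$.

A \emph{convolution} of complexes $X_i$, indexed by a finite poset, is a
complex $\bigoplus X_i$ whose differential is the given one on each $X_i$,
plus components $X_i\to X_j$ for $i>j$. Nonzero complexes $\PB_i$ form a
\emph{decomposition of identity} if $\PB_i\PB_i\simeq\PB_i$, if
$\PB_i\PB_j\simeq0$ for $i\ne j$, and if the unit $\one$ is homotopy equivalent
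to a convolution of the $\PB_i$. A \emph{diagonalization} of a complex $F$
\cite{EH17} is such a decomposition, together with \emph{eigenmaps} $\al_i$
from shifts of $\one$ to $F$ satisfying
$\Cone(\al_i)\PB_i\simeq0\simeq\PB_i\Cone(\al_i)$.

\subsection{The main theorem}

The following is the main theorem of \cite{EH18}, in the detailed form given
in \S8 of that paper. Complexes on $k<n$ strands are placed on the first $k$
strands.

\begin{theorem}[Elias--Hogancamp]\label{thm:main}
There are complexes $\PB_\la\in\KC^-(\SB_n)$ and maps
$\al_\la\colon\Sigma_\la\one\to\FT_n$, for all $n$ and all $\la\vdash n$, with
the following properties.
\begin{enumerate}
\item The pairs $(\PB_\la,\al_\la)$ form a diagonalization of $\FT_n$.
\item There is an equivalence $\PB_\la X\simeq X\PB_\la$, natural in
$X\in\KC^-(\SB_n)$. The complex $\PB_\la$ is built from cells $\le\la$, and it
kills the cells $\not\ge\la$.
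\item For $T=(\la^1,\dots,\la^n)$ with $\la^k\vdash k$, the complex
$\PB_T=\PB_{\la^1}\cdots\PB_{\la^n}$ is non-contractible exactly when $T$ is a
standard tableau. These $\PB_T$ form a decomposition of identity. A complex
$X\in\KC^-(\SB_n)$ satisfies $\PB_TX\simeq X$ if and only if
$\Cone(\al_{\la^k})X\simeq0$ for all $k$, and likewise with $X$ on the left.
\item Up to homotopy, $\PB_T$ is built from those $B_w$ with $\tab(w)\le T$
and $\tab(w^{-1})\le T$. Moreover $\PB_TB_w\simeq0$ unless $\tab(w)\ge T$, and
$B_w\PB_T\simeq0$ unless $\tab(w^{-1})\ge T$.
\item The Euler characteristics of $\PB_\la$ and $\PB_T$ converge in
$\HB_n((v^{-1}))$ to $p_\la$ and $p_T$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the argument}

We construct the idempotents first, without mentioning the full twist. They
show that a complex is contractible as soon as it kills each cell modulo lower
cells. This test gives orthogonality and the branching rule. It also reduces
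the theorem to finding maps $\al_\la$ which are invertible on cell $\la$
modulo lower cells. Following \cite{EH18}, we call these
\emph{$\la$-equivalences}.

A left cell and a right cell of $S_n$ share at most one element. We deduce
from this that $\FT_n$ acts on each cell by some shift, and that a candidate
for $\al_\la$ can be tested on a single bimodule. There is no need to know the
shift in advance.

To build $\al_\la$, put $k=\la_1$ and kill the right ideal generated by
$B_{s_1},\dots,B_{s_{k-1}}$. In the quotient, multiplication by one linear
polynomial gives a map that unlinks a strand from the first $k$ strands. This
map is invertible on all cells $\le\la$. It reduces the problem for $\la$ to
the problem for $(\la_2,\la_3,\dots)$, and a parity argument lifts the result
out of the quotient.

\subsection{Relation to other work}

The proof in \cite{EH18} has three stages. First it bounds the action of the
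half twist, using the asymptotic Hecke algebra, the perversity of Rouquier
complexes, a theorem of Mathas, and a computation with cabled crossings. Next
it extracts $\la$-equivalences from the homology of $\FT_n$ \cite{EH19}, by
means of a polynomial model of the Specht module, and it removes obstructions
using the homology of $\FT_n^2$. Finally it applies the relative
diagonalization theorem of \cite{EH17}, with the help of relative
Kazhdan--Lusztig cells. Of these ingredients we keep only a parity statement,
and we prove it here. We do not reprove the auxiliary results of \cite{EH18},
such as the commutation of the eigencones with one another.

Several ideas below are borrowed. The use of $\la$-equivalences, and the plan
of lifting them row by row through parity, come from \cite{EH18}. Hogancamp
\cite{Hog20} showed that categorical idempotents, including the present ones,
can be built from tensor ideals alone. Lemma \ref{lem:ideal} is a version of
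his construction, which does not by itself supply eigenmaps. The recursion in
\S\ref{ss:parity} is that of \cite{EH19}. It is driven there by an exact
triangle of categorified symmetrizers from \cite{Hog18}; see \cite{Cat26} for
a type $B$ version. Lemma \ref{lem:key} is the counterpart of that triangle in
the anti-spherical category of \cite{LW22}, where it can be checked directly.
The proof of Proposition \ref{prop:cell} uses the familiar argument that a
tilting complex over a local ring sits in one degree \cite{RZ03}. For the
action of twists on cells in a geometric setting, see \cite{BFO12}.

\subsection{Structure of the paper}

The results we quote are collected in \S\ref{sec:background}. We construct
the idempotents in \S\ref{sec:idem}, study the full twist on one cell in
\S\ref{sec:cell}, and construct the eigenmaps in \S\ref{sec:eigen}. The proof
of Theorem \ref{thm:main} is completed in \S\ref{sec:diag}. An addendum there,
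which the proof does not use, treats the tightness question of \cite{EH18}.

\section{Soergel bimodules and cells}\label{sec:background}

\subsection{Soergel bimodules}

Let $R=\mathbb{R}[x_1,\dots,x_n]$ with $\deg x_i=2$, and let
$B_i=R\otimes_{R^{s_i}}R(1)$. The category $\SB_n$ is generated by $\one=R$
and the $B_i$ under tensor products, sums, summands and grading shifts. We
write $\Hom$ for the graded space of maps of all degrees, and $\sqcup$ for the
external product. The \emph{dots} are the multiplication
$\ep\colon B_i\to\one(1)$ and the map $\delta\colon\one(-1)\to B_i$ with
$\delta(1)=x_i\otimes1-1\otimes x_{i+1}$. Thus $\ep\circ\delta=x_i-x_{i+1}$.
The following facts are standard \cite{Soe07,EW14,EMTW20}.

\begin{itemize}
\item[(S1)] $\SB_n$ is Krull--Schmidt, with indecomposables $B_w(j)$. Its
Grothendieck ring is $\HB_n$, and $[B_w(j)]=v^jb_w$, where $b_w$ is the
Kazhdan--Lusztig basis. The product of the $B_i$ along a reduced word for $w$
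is $B_w$ plus shifts of $B_z$ with $z$ shorter.
\item[(S2)] If $w=uy$ with lengths adding, then $B_w$ is a summand of
$B_uB_y$. If a shift of $B_w$ is a summand of some $B_iY$, then $s_iw<w$ and
$B_iB_w\cong B_w(1)\oplus B_w(-1)$. The same holds on the right.
\item[(S3)] Hom spaces are free of finite rank over $R$. A nonzero degree zero
map $B_z(i)\to B_w(j)$ either has $j>i$ or is a scalar multiple of an
identity. Also $\Hom(\one,B_i)=R\delta$, and
$\Hom(\one,B_iB_j)=R(\delta\otimes\delta)$ for $i\ne j$.
\item[(S4)] $B_w$ is biadjoint to $B_{w^{-1}}$. For $B_i$, the adjunction
exchanges $\ep$ and $\delta$.
\end{itemize}

Let $\phi$ be multiplication by $x_i\otimes1-1\otimes x_i$ on $B_i$. Writing
$B_i$ as $R[z]/(z-x_i)(z-x_{i+1})$ with $z=1\otimes x_i$, one sees that
\begin{equation}\label{eq:K}
K_i=\Big(0\to\one(-3)\xrightarrow{\ \delta\ }B_i(-2)\xrightarrow{\ \phi\ }B_i
\xrightarrow{\ \ep\ }\one(1)\to0\Big)
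\end{equation}
is exact. Its terms are free left $R$-modules on which the two actions of
$R^{s_i}$ agree, so it splits as a complex of $(R,R^{s_i})$-bimodules. Hence
$K_iB_i\simeq0$.

\subsection{Complexes and braids}

A bounded above complex over a Krull--Schmidt category is the direct sum of a
contractible complex and a \emph{minimal} one, whose differential lies in the
radical. The minimal complex depends only on the homotopy type, up to
isomorphism. We use three consequences. First,
\begin{equation}\label{eq:termwise}
XY^k\simeq0\text{ for every term $Y^k$ of $Y$}\quad\Longrightarrow\quad XY\simeq0,
\end{equation}
and likewise on the other side. Indeed, deleting any finite number of top terms
of $Y$ does not change $XY$ up to homotopy, so the minimal complex of $XY$
vanishes. Second, a bounded above complex equivalent to a nontrivial shift of
itself is contractible, as the top term of its minimal complex shows. Third, a
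complex becomes contractible modulo a set of indecomposables exactly when its
minimal complex is built from them.

A contractible layer $X_j$ can be removed from a convolution. If $h$ is the
contraction, Gaussian elimination replaces each component $d_{ki}$ by
$d_{ki}-d_{kj}hd_{ji}$, so the result is a convolution for the same partial
order.

The complexes $\si_i=(\underline{B_i}\xrightarrow{\ep}\one(1))$ and
$\si_i^{-1}=(\one(-1)\xrightarrow{\delta}\underline{B_i})$, with degree zero
underlined, are mutually inverse and satisfy the braid relations in
$\KC^b(\SB_n)$ \cite{Rou04}. We use one symbol for a braid and its complex.
For $a\le j$ put
\[
L_{a,j}=(\si_{j-1}\cdots\si_a)(\si_a\cdots\si_{j-1}),\qquad L_{j,j}=1.
\]
This braid commutes with $\si_i$ when $a\le i\le j-2$ or $i>j$. The full twist
is the central braid $\FT_n=L_{1,1}L_{1,2}\cdots L_{1,n}$.

\subsection{Cells}

Write $z\le_Lw$, $z\le_Rw$ or $z\le_{LR}w$ if a shift of $B_z$ is a summand of
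some $YB_w$, $B_wY$ or $YB_wY'$, respectively. Let $w|_k\in S_k$ be obtained
by deleting the values larger than $k$ from $w(1)\dots w(n)$. Then
$w=(w|_k)y$ with lengths adding, and
$\tab(w)=(\sh(w|_1),\dots,\sh(w|_n))$. We label the $p_\la$ so that $p_{(n)}$
is killed by every $b_{s_i}$.

\begin{itemize}
\item[(C1)] $z\le_{LR}w$ if and only if $\sh(z)\le\sh(w)$.
\item[(C2)] If $\sh(z)=\sh(w)$, $z\le_Lw$ and $z\le_Rw$, then $z=w$.
\item[(C3)] If $I$ is a downward closed set of partitions, the $b_w$ with
$\sh(w)\in I$ span $\bigoplus_{\la\in I}p_\la\HB_n$ over $\mathbb{Q}(v)$.
\item[(C4)] If $z\le_Rw$, then $z|_k\le_Rw|_k$ in $S_k$.
\end{itemize}
For (C1)--(C3) see \cite{KL79} and \cite[\S\S4--5]{Gec06}. Fact (C4) is from
\cite{Gec03}, and is needed only for part (4) of the theorem. We also use
Greene's theorem \cite{Gre74}: the sum of the first $i$ parts of $\sh(w)$ is
the largest size of a union of $i$ increasing subsequences of
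$w(1)\dots w(n)$.

For $I$ downward closed, the objects built from cells in $I$ form a two-sided
tensor ideal $\SB_I$, by (C1). When a statement concerns a bimodule in cell
$\la$, the words \emph{modulo lower cells} mean that it holds in the homotopy
category of the monoidal quotient $\SB_n/\SB_{<\la}$. Here and below, a
quotient kills all maps that factor through the indicated objects.

\section{Idempotents from cells}\label{sec:idem}

\subsection{The idempotent of an ideal}

\begin{lemma}\label{lem:ideal}
For $I$ downward closed, there is a complex $\PB_I\in\KC^-(\SB_I)$ with a map
$\PB_I\to\one$ whose cone $\QB_I$ kills $\SB_I$ on both sides. The term
$\PB_I^{-k}$ is a sum of objects $B_w(j)$ with $j\le-k$. Both $\PB_I$ and
$\QB_I$ are idempotent, and commute naturally with every
$X\in\KC^-(\SB_n)$.
\end{lemma}

\begin{proof}
Let $\BB$ be the sum of the $B_w$ in $\SB_I$. By (S3), the algebra
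$A=\Hom(\BB,\BB)$ is noetherian and non-negatively graded, with $A_0$
semisimple. The functor $\Hom(\BB,-)$ identifies $\SB_I$ with the finitely
generated graded projective $A$-modules. The module $\Hom(\BB,\one)$ is
finitely generated and lives in degrees $\ge0$, so the $k$-th term of its
minimal projective resolution is generated in degrees $\ge k$. Let
$\PB_I\to\one$ correspond to this resolution. Then $\Hom(Y,\QB_I)$ is acyclic
for all $Y\in\SB_I$.

For $B_w\in\SB_I$, the complex $\QB_IB_w$ lies in $\KC^-(\SB_I)$, and
\[
\Hom(\BB,\QB_IB_w)\cong\Hom(\BB B_{w^{-1}},\QB_I)
\]
is an acyclic bounded above complex of projectives. Thus $\QB_IB_w\simeq0$,
and similarly $B_w\QB_I\simeq0$. By \eqref{eq:termwise} we get
$\PB_IX\QB_I\simeq0\simeq\QB_IX\PB_I$ for every $X$. So the natural maps
\[
\PB_IX\leftarrow\PB_IX\PB_I\to X\PB_I,\qquad
\QB_IX\to\QB_IX\QB_I\leftarrow X\QB_I
\]
are equivalences. The case $X=\one$ gives idempotence.
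\end{proof}

If $\PB'\to\one$ also satisfies the first sentence of the lemma, then
$\PB'\simeq\PB'\PB_I\simeq\PB_I$. Our idempotents will therefore agree with
those of \cite{EH18}.

\begin{lemma}[Testing on cells]\label{lem:test}
Let $X\in\KC^-(\SB_n)$. If $XB_w\simeq0$ modulo lower cells for every $w$,
then $X\simeq0$.
\end{lemma}

\begin{proof}
We show that $XB_w\simeq0$ by induction on $\la=\sh(w)$; the case $w=1$ is the
claim. The inductive hypothesis and \eqref{eq:termwise} give
$X\PB_{<\la}\simeq0$. Hence
$XB_w\simeq X\QB_{<\la}B_w\simeq XB_w\QB_{<\la}$. This is contractible,
because $XB_w$ is equivalent to a complex over $\SB_{<\la}$.
\end{proof}

\subsection{The central idempotents}

Define
\begin{equation}\label{eq:Pla}
\PB_\la=\bigotimes_{\nu\ge\la}\PB_{\le\nu}\otimes
\bigotimes_{\nu\not\ge\la}\QB_{\le\nu}.
\end{equation}
By Lemma \ref{lem:ideal} this is a central idempotent. The factor
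$\PB_{\le\la}$ places it in cells $\le\la$, and for $\nu\not\ge\la$ the factor
$\QB_{\le\nu}$ kills cell $\nu$. This proves Theorem \ref{thm:main}(2).

\begin{prop}\label{prop:decomp}
Modulo lower cells, $\PB_\la B_w$ is equivalent to $B_w$ if $\sh(w)=\la$, and
to zero otherwise. The $\PB_\la$ form a decomposition of identity.
\end{prop}

\begin{proof}
For each $\nu$, the unit is equivalent to a convolution
$(\QB_{\le\nu}\to\PB_{\le\nu})$. The tensor product of all of these is a
convolution with one layer $\EB_Z$ for each set $Z$ of partitions. The layer
$\EB_Z$ has the factor $\PB_{\le\nu}$ for $\nu\in Z$ and the factor
$\QB_{\le\nu}$ for $\nu\notin Z$. The components between layers enlarge $Z$.

Let $\sh(w)=\mu$. If $\nu\ge\mu$, then $\QB_{\le\nu}$ kills $B_w$ and
$\PB_{\le\nu}$ fixes it. If $\nu\not\ge\mu$, then $\PB_{\le\nu}B_w$ lies in
cells $<\mu$, so modulo lower cells the roles are reversed. Therefore, modulo
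lower cells, $\EB_Z$ fixes $B_w$ if $Z=\{\nu:\nu\ge\mu\}$ and kills it
otherwise. This is the first claim. It shows that $\PB_\la\not\simeq0$, and
with Lemma \ref{lem:test} it gives orthogonality. By the same lemma, every
layer other than the $\PB_\la$ is contractible. Remove those layers. A
remaining component $\PB_\la\to\PB_\mu$ with $\la\ne\mu$ requires
$\{\nu\ge\la\}\subset\{\nu\ge\mu\}$, which means $\la>\mu$.
\end{proof}

\subsection{Branching}

\begin{lemma}\label{lem:branch}
If $\mu\vdash n-1$ is not contained in $\la\vdash n$, then
$\PB_\mu\PB_\la\simeq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:test} and Proposition \ref{prop:decomp}, it suffices to show
that $\PB_\mu B_w\simeq0$ modulo lower cells when $\sh(w)=\la$. Let $M$ be a
term of $\PB_\mu$. By (C3) we can write $[M]=[M]p_\mu+h$, where $h$ is a linear
combination of $b_u$ with $u\in S_{n-1}$ and $\sh(u)<\mu$. Modulo cells $<\la$
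we have $p_\mu b_w\equiv p_\mu p_\la b_w=0$, so $[M]b_w\equiv hb_w$.

Thus every indecomposable summand of $MB_w$ in cell $\la$ occurs, up to shift,
in one of these $B_uB_w$, and so it is killed by $\PB_\mu$. By
\eqref{eq:termwise}, $\PB_\mu B_w\simeq\PB_\mu(\PB_\mu B_w)\simeq0$ modulo
lower cells.
\end{proof}

\section{The full twist on a cell}\label{sec:cell}

We begin with a well-known fact.

\begin{lemma}\label{lem:slide}
If a braid $\be$ satisfies $\be\si_i=\si_j\be$, then $\be B_i\simeq B_j\be$.
Moreover $\FT_nB_w\simeq B_w\FT_n$ for all $w$.
\end{lemma}

\begin{proof}
The bimodule $B_i$ is the cone of the inclusion $\one(1)[-1]\to\si_i$, which is
the only nonzero map of its degree up to a scalar. Conjugation by $\be$ is an
exact monoidal autoequivalence taking $\si_i$ to $\si_j$, so it takes $B_i$ to
$B_j$. Conjugation by $\FT_n$ therefore fixes every product of the $B_i$. It
fixes $B_w$ by (S1), induction on length, and cancellation of summands.
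\end{proof}

\begin{prop}\label{prop:cell}
Fix $\la\vdash n$, and work modulo cells $<\la$. There is a shift $\Sigma$
such that $\FT_nB_w\simeq\Sigma B_w$ for all $w$ of shape $\la$. For any map
$\al\colon\Sigma\one\to\FT_n$, the maps $\al B_w$ with $\sh(w)=\la$ are either
all zero or all invertible.
\end{prop}

\begin{proof}
By Lemma \ref{lem:slide}, each $B_z$ in the minimal complex of $\FT_nB_w$
satisfies $z\le_Lw$ and $z\le_Rw$. By (C2), the image $X$ of this complex
modulo lower cells is a minimal complex built from shifts of $B_w$. Since
$\FT_n$ is invertible, $X$ is indecomposable and has no endomorphisms of
nonzero homological degree up to homotopy. Choose a copy of $B_w$ in the
lowest term of $X$, and map it identically to a copy in the highest term. This
is a chain map from $X$ to a shift of $X$. It is not in the radical, so it is
not null-homotopic. Hence $X$ sits in one homological degree, and
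$X=\Sigma_wB_w$ for some shift $\Sigma_w$.

Call $z,w$ of shape $\la$ \emph{adjacent} if a shift of $B_z$ is a summand of
some $B_iB_w$ or $B_wB_i$. By (C1), such pairs connect the cell. In the first
case, (S2) and (S4) give, in the quotient,
\[
0\ne\Hom(B_z,B_iB_w)\cong\Hom\big(B_z(1)\oplus B_z(-1),B_w\big).
\]
The second case is symmetric. So for adjacent elements $\Hom(B_z,B_w)$ is
nonzero in the quotient. This space is bounded below, and $\FT_n$ identifies
it with its own shift by $\Sigma_w\Sigma_z^{-1}$. Therefore
$\Sigma_z=\Sigma_w$, which proves the first claim.

Each $\al B_w$ is now a scalar. If $f\in\Hom(B_z,B_w)$ is nonzero and
homogeneous, then so is $\FT_nf$, and
$(\al B_w)\circ f=(\FT_nf)\circ(\al B_z)$. So the scalars of adjacent elements
vanish together.
\end{proof}

\section{Constructing the eigenmaps}\label{sec:eigen}

The goal of this section is the following statement.

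\begin{theorem}\label{thm:eigen}
For each $\la\vdash n$ there is a $\la$-equivalence, that is, a map
$\al_\la\colon\Sigma_\la\one\to\FT_n$ such that $\al_\la B_w$ is invertible
modulo lower cells whenever $\sh(w)=\la$.
\end{theorem}

We state a key lemma in \S\ref{ss:anti}, derive the theorem from it in
\S\ref{ss:parity} and \S\ref{ss:rows}, and prove the lemma in \S\ref{ss:key}.

\subsection{Anti-spherical quotients}\label{ss:anti}

\begin{defn}
For $J\subset\{1,\dots,n-1\}$, let $\NC_J$ be the quotient of $\SB_n$ by the
direct sums of objects $B_iY$ with $i\in J$. For $J=\{1,\dots,\ell-1\}$ we
write $\NC_\ell$, and $\Hom_\ell$ for its graded Hom spaces and Hom complexes.
In particular $\NC_1=\SB_n$. Let $H_\ell(X)$ be the bigraded cohomology of
$\Hom_\ell(\one,X)$.
\end{defn}

The following properties are immediate.
\begin{itemize}
\item[(N1)] $\SB_n$ acts on $\NC_J$ on the right, so adjunctions may be applied
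on the right. By (S2), $B_w$ is zero in $\NC_J$ exactly when $s_iw<w$ for some
$i\in J$.
\item[(N2)] For $i\in J$ we have $\si_iX\cong X(1)[-1]$ over $\NC_J$.
\item[(N3)] The objects of $\one_\ell\sqcup\SB_{n-\ell}$ commute with
$B_1,\dots,B_{\ell-1}$, so they also act on $\NC_\ell$ on the left. Hence
$H_\ell$ is invariant under conjugation by braids on the last $n-\ell$ strands.
\end{itemize}
The map $\ep B_i\colon B_iB_i\to B_i(1)$ has the section
$a\otimes b\mapsto a\otimes1\otimes b$. By the interchange law, every map
$B_iY'\to Y$ therefore factors through $\ep Y$. This gives
\begin{equation}\label{eq:homl}
\Hom_\ell(M,Y)=\Hom(M,Y)\Big/\sum_{i<\ell}(\ep Y)\circ\Hom(M,B_iY).
\end{equation}

\begin{lemma}\label{lem:markov}
For $X\in\KC^b(\SB_{n-1})$ we have
$H_1(\one_1\sqcup X)\cong\mathbb{R}[x_1]\otimes H_1(X)$, and
$H_\ell(\one_1\sqcup X)\cong H_{\ell-1}(X)$ for $\ell\ge2$.
\end{lemma}

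\begin{proof}
Let $Y=\one_1\sqcup Y'$ be a bimodule. Then
$\Hom(\one,Y)=\mathbb{R}[x_1]\otimes\Hom(\one,Y')$, which gives the first
claim. For $\ell\ge2$, dividing by the terms $i\ge2$ in \eqref{eq:homl} leaves
$\mathbb{R}[x_1]\otimes\Hom_{\ell-1}(\one,Y')$. By (S4), the term $i=1$
consists of the maps $f\circ\delta$ with $f\in\Hom(B_1,Y)$. The two actions of
$x_1$ on $Y$ agree, so $f\circ\phi=0$, and $f$ factors through $\ep$ by
\eqref{eq:K}. Thus this term is $(x_1-x_2)\Hom(\one,Y)$, and dividing by it
eliminates $x_1$. These identifications are natural in $Y'$.
\end{proof}

\begin{lemma}[Unlinking a strand]\label{lem:key}
Let $1\le\ell<n$ and $L=L_{1,\ell+1}$. There is a map
$\theta\colon q\one\to L$ in $\KC^b(\NC_\ell)$ with the following properties.
\begin{itemize}
\item[(a)] If $Y$ is a bounded complex built from cells $\mu$ with
$\mu_1\le\ell$, then $\theta Y$ is invertible.
\item[(b)] For every braid $\be$, the map $\theta\be$ and the quotient functor
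induce a long exact sequence
\[
\cdots\to qH_\ell(\be)\to H_\ell(L\be)\to H_{\ell+1}(L\be)\to
qH_\ell(\be)[1]\to\cdots.
\]
\end{itemize}
\end{lemma}

\subsection{Lifting by parity}\label{ss:parity}

\begin{prop}\label{prop:lift}
For $1\le k\le n$, the natural map $H_1(\FT_n)\to H_k(\FT_n)$ is surjective.
\end{prop}

\begin{proof}
For $1\le\ell\le n$ and a sequence $a$ with
$1\le a_1\le\dots\le a_{n-\ell}\le\ell+1$, put
\[
\be(\ell;a)=L_{a_1,\ell+1}L_{a_2,\ell+2}\cdots L_{a_{n-\ell},n},\qquad
H(\ell;a)=H_\ell(\be(\ell;a)).
\]
We claim that $H(\ell;a)$ lives in even homological degrees. We use induction
on $n$, the case $n=1$ being clear, and then on the number of crossings.

Suppose that $a$ is empty or $a_1>1$. Then $\be(\ell;a)=\one_1\sqcup\be'$. Here
$\be'=\be(\ell-1;a_1-1,a_2-1,\dots)$ if $\ell\ge2$, and
$\be'=\FT_{n-1}=\be(1;1,\dots,1)$ if $\ell=1$. The claim follows from Lemma
\ref{lem:markov}.

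Otherwise $a=(1,b)$, and $\be(\ell;a)=L_{1,\ell+1}\,\be(\ell+1;b)$. Write the
$i$-th factor of $\be(\ell+1;b)$ as
$\si_{\ell+i}L_{b_i,\ell+i}\si_{\ell+i}$. Treat $i=1,2,\dots$ in turn. The
right-hand $\si_{\ell+i}$ commutes with the later factors $L_{b_j,\ell+j+1}$,
because $b_j\le\ell+1$. The left-hand one commutes with the $L_{b_j,\ell+j}$
for $j<i$. Moving them outwards gives
\[
\be(\ell+1;b)=(\si_{\ell+1}\cdots\si_{n-1})\;
L_{b_1,\ell+1}\cdots L_{b_{n-\ell-1},n-1}\;(\si_{n-1}\cdots\si_{\ell+1}).
\]
Conjugating the first bracket around to the right produces
$\be(\ell;b,\ell+1)$. By (N2) and (N3), the sequence of Lemma \ref{lem:key}(b)
becomes
\begin{equation}\label{eq:les}
\cdots\to qH(\ell;b,\ell+1)\to H(\ell;1,b)\to t^\ell H(\ell+1;b)\to\cdots.
\end{equation}
The outer terms have fewer crossings, so they are even. This proves the claim.

All connecting maps in \eqref{eq:les} now vanish, so
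$H_\ell(\be(\ell;1,b))\to H_{\ell+1}(\be(\ell;1,b))$ is onto. We have
$\FT_n=\FT_\ell\,\be(\ell;1,\dots,1)$, and over $\NC_\ell$ the factor
$\FT_\ell$ is a shift by (N2). Hence each map
$H_\ell(\FT_n)\to H_{\ell+1}(\FT_n)$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eigen}}\label{ss:rows}

Cut $1,\dots,n$ into consecutive blocks of sizes $\la_1,\la_2,\dots$. Let
$J(\la)$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. We
construct $\al_\la\colon\Sigma_\la\one\to\FT_n$ such that
\begin{equation}\label{eq:star}
\al_\la B_w\text{ is invertible in }\KC^b(\NC_{J(\la)})
\text{ whenever }\sh(w)\le\la.
\end{equation}
The construction is by induction on the number of rows, starting from the
identity map for the empty partition. Put $k=\la_1$ and
$\la'=(\la_2,\la_3,\dots)$, so that
$\Sigma_\la=q^{n-k}t^{\binom k2}\Sigma_{\la'}$.

For $k\le j\le n$, let
\[
\be_j=(L_{k+1,k+1}\cdots L_{k+1,j})(L_{1,j+1}\cdots L_{1,n}).
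\]
Then $\be_n=\one_k\sqcup\FT_{n-k}$, and
$\FT_n=\FT_k\be_k\cong t^{\binom k2}\be_k$ over $\NC_k$. For $j>k$, the word
$L_{1,j}$ is obtained by inserting $L_{1,k+1}$ in the middle of $L_{k+1,j}$.
So $\be_j=\gamma\gamma'$ and $\be_{j-1}=\gamma L_{1,k+1}\gamma'$, where
$\gamma$ is a braid on the last $n-k$ strands. By (N3), Lemma \ref{lem:key}
with $\ell=k$ gives a map $\gamma\theta\gamma'\colon q\be_j\to\be_{j-1}$. The
composite of these maps is
\[
g\colon q^{n-k}t^{\binom k2}(\one_k\sqcup\FT_{n-k})\to\FT_n
\qquad\text{in }\KC^b(\NC_k).
\]
By Proposition \ref{prop:lift}, we may choose $\al_\la$ in $\KC^b(\SB_n)$ whose
image over $\NC_k$ is
\[
g\circ(\one_k\sqcup\al_{\la'}).
\]

We check \eqref{eq:star}. Let $\sh(w)\le\la$. Each $\gamma'B_w$ is built from
cells $\le\la$, so $gB_w$ is invertible by Lemma \ref{lem:key}(a). It remains
to treat $(\one_k\sqcup\al_{\la'})B_w$. If $B_w$ is zero in $\NC_k$, then the
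source and target of this map vanish by (N3). Otherwise the values $1,\dots,k$
occur in increasing order in $w$. Then $w=(1_k\times u)y$ with lengths adding,
where $u\in S_{n-k}$ records the order of the other values. Greene's theorem
gives
\[
k+\sh(u)_1+\dots+\sh(u)_i\le\sh(w)_1+\dots+\sh(w)_{i+1}
\le\la_1+\dots+\la_{i+1},
\]
so $\sh(u)\le\la'$. The functor $\one_k\sqcup(-)$ descends to
$\NC_{J(\la')}\to\NC_{J(\la)}$. By induction,
$(\one_k\sqcup\al_{\la'}B_u)B_y$ is therefore invertible over $\NC_{J(\la)}$.
By (S2), our map is a direct summand of this one. This proves \eqref{eq:star}.

If $B_w$ is nonzero in $\NC_{J(\la)}$, then each block is an increasing
subsequence of $w$, so $\sh(w)\ge\la$ by Greene's theorem. Thus $\NC_{J(\la)}$
is a quotient of $\SB_n/\SB_{<\la}$. Let $w_\la$ be the permutation that lists
the blocks from last to first, each in increasing order. It has shape $\la$,
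and $B_{w_\la}$ is nonzero in $\NC_{J(\la)}$. Let $\Sigma$ be the shift in
Proposition \ref{prop:cell}. By \eqref{eq:star},
$\Sigma_\la B_{w_\la}\simeq\Sigma B_{w_\la}$ over $\NC_{J(\la)}$. As
$B_{w_\la}$ has no endomorphisms of negative degree, $\Sigma=\Sigma_\la$. By
\eqref{eq:star} again, $\al_\la B_{w_\la}$ is nonzero modulo lower cells.
Proposition \ref{prop:cell} now shows that $\al_\la$ is a $\la$-equivalence.
\qed

\begin{example}
On two strands, $\al_{(1,1)}$ is $\theta\colon q\one\to\si_1^2$, and
$\al_{(2)}$ is the inclusion of the last term $t\one\to\si_1^2$. On three
strands $\FT_3\cong tL_{1,3}$ over $\NC_2$, and
$\al_{(2,1)}\colon\one[-2]\to\FT_3$ is a lift of $t\theta$.
\end{example}

\subsection{Proof of the key lemma}\label{ss:key}

Put $U=\si_\ell\cdots\si_1$ and $V=\si_\ell^{-1}\cdots\si_1^{-1}$, so that
$L=UV^{-1}$. Put $D_j=B_\ell B_{\ell-1}\cdots B_j$, with $D_{\ell+1}=\one$. Any
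other subword of $B_\ell\cdots B_1$ contains some $B_i$, with $i<\ell$, but not
$B_{i+1}$. This $B_i$ commutes to the front, so the subword is zero in
$\NC_\ell$. Over $\NC_\ell$ we therefore have
\begin{align*}
U&=\big(\underline{D_1}\to D_2(1)\to\dots\to D_{\ell+1}(\ell)\big),\\
V&=\big(D_{\ell+1}(-\ell)\to\dots\to D_2(-1)\to\underline{D_1}\big).
\end{align*}
Up to sign, each differential is a dot on the last factor. Since
$\ep\circ\phi=0=\phi\circ\delta$, the endomorphism $D_2\phi$ of $D_1=D_2B_1$
defines a chain map $\psi\colon qV\to U$. Set
\[
\theta=\psi V^{-1},\qquad C=\Cone(\psi).
\]

We first show that
\begin{equation}\label{eq:kills}
CB_i\simeq0\quad\text{over $\NC_\ell$, for }1\le i\le\ell.
\end{equation}
For $i\ge2$, Lemma \ref{lem:slide} gives $UB_i\simeq B_{i-1}U$ and
$VB_i\simeq B_{i-1}V$, and both are zero over $\NC_\ell$. For $i=1$, the terms
$D_jB_1\cong B_1D_j$ with $j\ge3$ vanish. What remains of $CB_1$ is the complex
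$D_2K_1B_1$, which is contractible by the remark after \eqref{eq:K}.

\begin{proof}[Proof of Lemma \ref{lem:key}(a)]
The cone of $\theta Y$ is $C(V^{-1}Y)$. By (C1), $V^{-1}Y$ is built from
bimodules $B_w$ with $\sh(w)_1\le\ell$. The values $1,\dots,\ell+1$ cannot occur
in increasing order in such a $w$. So $B_w$ is a summand of $B_iB_{s_iw}$ for
some $i\le\ell$, and \eqref{eq:kills} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}(b)]
Over $\NC_{\ell+1}$ we have $D_1=0$, so $\psi=0$ and $C=U\oplus qV[1]$. Passing
to $\NC_{\ell+1}$ and projecting to $U$ gives a chain map
\[
\pi_M\colon\Hom_\ell(M,C)\to\Hom_{\ell+1}(M,U),
\]
natural in the bounded complex $M$. We claim that it is a quasi-isomorphism.
Granting this, apply $\Hom_\ell(M,-)$ to the triangle $qV\to U\to C$ with
$M=\be^{-1}V$, and tensor on the right with $M^{-1}$. This yields the sequence
in (b).

The claim is stable under shifts, cones and summands of $M$, so it suffices to
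treat $M=B_w$. Let $m$ be least with $w\in S_{m+1}$. We use induction on $m$.

\emph{Case $w=1$.} By \eqref{eq:homl} and (S3), $\Hom_\ell(\one,\one)$ is the
ring $\bar R=R/(x_i-x_{i+1}:i<\ell)$, and $\Hom_\ell(\one,D_\ell)$ is free over
$\bar R$ on $\delta$. For $j<\ell$, adjunction gives
$\Hom_\ell(\one,D_j)\cong\Hom_\ell(B_j,D_{j+1})=0$. So, up to shifts,
\[
\Hom_\ell(\one,V)=\big(\bar R\xrightarrow{\ 1\ }\bar R\big),\qquad
\Hom_\ell(\one,U)=\big(\bar R\xrightarrow{\ x_\ell-x_{\ell+1}\ }\bar R\big).
\]
The first complex is acyclic. The second maps quasi-isomorphically onto
$\bar R/(x_\ell-x_{\ell+1})=\Hom_{\ell+1}(\one,U)$.

\emph{Case $1\le m\le\ell$.} Here $B_w$ is zero in $\NC_{\ell+1}$, so the target
of $\pi_M$ vanishes. Also $B_w$ is a summand of $B_{ws_i}B_i$ for some
$i\le\ell$. The source is thus a summand of $\Hom_\ell(B_{ws_i},CB_i)$, which
is acyclic by \eqref{eq:kills}.

\emph{Case $m>\ell$.} Some reduced word for $w$ contains $s_m$ only once. So
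$B_w$ is a summand of $M'B_mM''$, where $M'$ and $M''$ are products of
$B_1,\dots,B_{m-1}$. By \eqref{eq:K}, the dot
\[
M'B_mM''\to M'M''(1)
\]
is the cokernel of the difference between the two actions of $x_{m+1}$. These
actions agree on any product $Y$ of $B_1,\dots,B_\ell$. Hence the dot induces an
isomorphism on $\Hom(-,Y)$ for all such $Y$. By \eqref{eq:homl}, it does so on
$\Hom_\ell(-,Y)$ and $\Hom_{\ell+1}(-,Y)$ as well. It therefore identifies
$\pi_{M'B_mM''}$ with $\pi_{M'M''(1)}$, which is a quasi-isomorphism by
induction.
\end{proof}

\section{Diagonalization}\label{sec:diag}

We now finish the proof of Theorem \ref{thm:main}. Part (2) was proved in
\S\ref{sec:idem}. For the other parts, the $\al_\la$ may be any
$\la$-equivalences.

\subsection{Diagonalizing one full twist}

Modulo lower cells, $\PB_\la$ fixes cell $\la$ and kills every other cell
(Proposition \ref{prop:decomp}), while $\Cone(\al_\la)$ kills cell $\la$. Lemma
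\ref{lem:test} gives $\Cone(\al_\la)\PB_\la\simeq0$, and centrality gives
$\PB_\la\Cone(\al_\la)\simeq0$. Together with Proposition \ref{prop:decomp},
this proves (1).

\begin{remark}
It follows that $\bigotimes_\la\Cone(\al_\la)\simeq0$ for any order of the
factors, since every $\PB_\la$ kills this product.
\end{remark}

\subsection{Euler characteristics}

Consider the complexes whose minimal complex has, for each $N$, only finitely
many summands $B_w(j)$ with $j\ge-N$. They are closed under shifts, cones and
tensor products. Their Euler characteristic $\chi$ converges in
$\HB_n((v^{-1}))$, and it is additive and multiplicative. By Lemma
\ref{lem:ideal}, they include $\PB_I$ and $\QB_I$.

The element $\chi(\PB_I)$ lies in the span of the $b_w$ with $\sh(w)\in I$, and
it acts on that span as the identity. By (C3) it equals
$\sum_{\la\in I}p_\la$. Now \eqref{eq:Pla} gives $\chi(\PB_\la)=p_\la$, and
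hence $\chi(\PB_T)=p_T$. This proves (5).

\subsection{The idempotents of tableaux}

The factors of $\PB_T$ commute, because $\PB_{\la^k}$ is central on $k$
strands. So the $\PB_T$ are orthogonal idempotents. If $T$ is not standard,
then $\PB_T\simeq0$ by Lemma \ref{lem:branch}. If $T$ is standard, then
$\chi(\PB_T)=p_T\ne0$. Tensor together the decompositions of Proposition
\ref{prop:decomp} on $1,\dots,n$ strands, and remove the contractible layers.
The result is the decomposition of identity in (3).

By (1), each $\Cone(\al_{\la^k})$ kills $\PB_T$, so it kills any $X$ with
$X\simeq\PB_TX$. Conversely, suppose that these cones all kill $X$. Let
$T'\ne T$ be standard, let $k$ be the first index at which they differ, and let
$\nu$ be the $k$-th partition of $T'$. Since $\PB_\nu$ commutes with $\FT_k$,
\[
\Sigma_\nu\PB_\nu X\simeq\FT_k\PB_\nu X\simeq\Sigma_{\la^k}\PB_\nu X.
\]
The partitions $\nu$ and $\la^k$ add boxes to $\la^{k-1}$ in different columns,
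so $\mathbf c(\nu)\ne\mathbf c(\la^k)$. Hence $\PB_\nu X\simeq0$, and
$\PB_{T'}X\simeq0$. The decomposition of identity gives $X\simeq\PB_TX$. The
argument with $X$ on the left is the same. This proves (3).

Let $B_z$ occur in the minimal complex of $\PB_T\simeq\PB_{\la^k}\PB_T$. Then
$z\le_Ru$ for some $u\in S_k$ with $\sh(u)\le\la^k$. By (C4) and (C1),
$\sh(z|_k)\le\la^k$. This holds for all $k$, so $\tab(z)\le T$. Next, $B_w$ is
a summand of some $B_{w|_k}B_y$. By (2), $\PB_{\la^k}$ kills it unless
$\sh(w|_k)\ge\la^k$. So $\PB_TB_w\simeq0$ unless $\tab(w)\ge T$. Exchanging
left and right replaces each permutation by its inverse, and gives the rest of
(4). The proof of Theorem \ref{thm:main} is complete. \qed

\begin{remark}
In \cite{EH18}, Euler characteristics are taken in a smaller category. The
bidegrees in a minimal complex must stay within a bounded distance of the
convex cone spanned by the shifts $\Sigma_\nu\Sigma_{\nu'}^{-1}$, where
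$\nu<\nu'$ have size at most $n$ and add one box to the same partition. Our
complexes obey this bound too.

To see this, list the cones of the $\al_\nu$ with $\nu\vdash k$ and
$\la^{k-1}\subset\nu\ne\la^k$ as $C_1,\dots,C_N$, in order of increasing $k$.
Put $X_i=\PB_TC_1\cdots C_i$. Every $\PB_{T'}$ with $T'\ne T$ kills
$C_1\cdots C_N$, so $X_N$ is equivalent to this bounded complex. If
$C_i=\Cone(\al_\nu)$ with $\nu\vdash k$, then
$X_{i-1}\simeq X_{i-1}\PB_{\la^k}$, so $X_i$ is the cone of a map
$\Sigma_\nu X_{i-1}\to\Sigma_{\la^k}X_{i-1}$. Let $\Sigma$ be whichever of
$(\Sigma_\nu\Sigma_{\la^k}^{-1})^{\pm1}$ lowers homological degree. Each
summand of the minimal complex of $X_{i-1}$ then occurs in that of
$\Sigma X_{i-1}$ or of a fixed shift of $X_i$. Since $X_{i-1}$ is bounded
above, iterating shows that the bound passes from $X_i$ to $X_{i-1}$. So it
holds for $X_0=\PB_T$, and for $\PB_\la$, which is a convolution of the $\PB_T$
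of shape $\la$.
\end{remark}

\subsection{Addendum: tightness}

Distinct partitions can share an eigenvalue. Elias and Hogancamp conjectured
that well-chosen eigenmaps nevertheless tell them apart \cite[\S1]{EH18}. The
construction above gives this for the action of $\KC^-(\SB_n)$ on itself.

\begin{prop}
The $\la$-equivalences can be chosen so that, for $X\in\KC^-(\SB_n)$, one has
$\Cone(\al_\la)X\simeq0$ if and only if $\PB_\la X\simeq X$.
\end{prop}

\begin{proof}
The map $\al_\la$ of \S\ref{ss:rows} vanishes over $\NC_{J(\mu)}$ whenever $\mu$
is lexicographically larger than $\la$. Indeed, if $\mu_1=\la_1$, then
$\one_k\sqcup\al_{\la'}$ vanishes by induction. If $\mu_1>\la_1=k$, then the
last map $\theta\gamma'$ in $g$ vanishes, since $\theta=0$ over $\NC_{k+1}$.

Restrict to the partitions with one given eigenvalue. Modulo lower cells,
$\al_\la B_{w_\mu}$ is a scalar. By the previous paragraph these scalars form a
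triangular matrix, and its diagonal is nonzero. Replace the $\al_\la$ by linear
combinations that make this matrix diagonal. By Proposition \ref{prop:cell},
$\al_\la$ is still a $\la$-equivalence. Moreover it is now zero, modulo lower
cells, on each cell $\mu\ne\la$ with $\Sigma_\mu=\Sigma_\la$.

Suppose that $\Cone(\al_\la)X\simeq0$, and let $Y=X\PB_\mu$ with $\mu\ne\la$.
It suffices to show that $Y\simeq0$. Both $\al_\la Y$ and $\al_\mu Y$ are
invertible, which settles the case $\Sigma_\mu\ne\Sigma_\la$. In the other
case, work modulo cells $<\mu$. If $Y$ is nonzero there, the inclusion $\iota$
of the top term $B$ of its minimal complex is a nonzero map. But
$(\al_\la Y)\circ\iota=(\FT_n\iota)\circ(\al_\la B)=0$, a contradiction. So $Y$
is equivalent to a complex in cells $<\mu$, and $Y\simeq Y\PB_\mu\simeq0$. The
converse implication follows from Theorem \ref{thm:main}(1).
\end{proof}

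\begin{thebibliography}{EMTW20}

\bibitem[BFO12]{BFO12} R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik,
\emph{Character $D$-modules via Drinfeld center of Harish-Chandra bimodules},
Invent. Math. 188 (2012).

\bibitem[\c{C}at26]{Cat26} N.~\c{C}ataltepe, \emph{Recursive relations for
categorified Young symmetrizers in type $B$}, arXiv:2611.27120.

\bibitem[EH17]{EH17} B.~Elias and M.~Hogancamp, \emph{Categorical
diagonalization}, arXiv:1707.04349.

\bibitem[EH18]{EH18} B.~Elias and M.~Hogancamp, \emph{Categorical
diagonalization of full twists}, arXiv:1801.00191.

\bibitem[EH19]{EH19} B.~Elias and M.~Hogancamp, \emph{On the computation of
torus link homology}, Compos. Math. 155 (2019).

\bibitem[EMTW20]{EMTW20} B.~Elias, S.~Makisumi, U.~Thiel and G.~Williamson,
\emph{Introduction to Soergel bimodules}, RSME Springer Series 5, 2020.

\bibitem[EW14]{EW14} B.~Elias and G.~Williamson, \emph{The Hodge theory of
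Soergel bimodules}, Ann. of Math. 180 (2014).

\bibitem[Gec03]{Gec03} M.~Geck, \emph{On the induction of Kazhdan--Lusztig
cells}, Bull. London Math. Soc. 35 (2003).

\bibitem[Gec06]{Gec06} M.~Geck, \emph{Kazhdan--Lusztig cells and the Murphy
basis}, Proc. London Math. Soc. 93 (2006).

\bibitem[Gre74]{Gre74} C.~Greene, \emph{An extension of Schensted's theorem},
Adv. Math. 14 (1974).

\bibitem[Hog18]{Hog18} M.~Hogancamp, \emph{Categorified Young symmetrizers and
stable homology of torus links}, Geom. Topol. 22 (2018).

\bibitem[Hog20]{Hog20} M.~Hogancamp, \emph{Constructing categorical
idempotents}, arXiv:2002.08905.

\bibitem[KL79]{KL79} D.~Kazhdan and G.~Lusztig, \emph{Representations of
Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

\bibitem[LW22]{LW22} N.~Libedinsky and G.~Williamson, \emph{The anti-spherical
category}, Adv. Math. 405 (2022).

\bibitem[Rou04]{Rou04} R.~Rouquier, \emph{Categorification of the braid
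groups}, arXiv:math/0409593.

\bibitem[RZ03]{RZ03} R.~Rouquier and A.~Zimmermann, \emph{Picard groups for
derived module categories}, Proc. London Math. Soc. 87 (2003).

\bibitem[Soe07]{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und
unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).

\end{thebibliography}

\end{document}
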